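\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}{Conjecture}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ep}{\epsilon}

\title{Logarithmic Gains for Hypergraphs Omitting an Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g(n,k,\ell)$ be the least independence number of an $n$-vertex $k$-uniform hypergraph in which no two edges meet in exactly $\ell$ vertices. Bohman, Liu and Mubayi conjectured that $g(n,k,\ell)/n^{(k-\ell)/(k-1)}\to\infty$ whenever $\ell\ge2$ and $\ell<k\le 2\ell+1$.

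We disprove this conjecture for $k=2\ell$ and every odd $\ell\ge 3$. On the other hand, we prove it for all $k\le 2\ell-1$ and for $\ell=2$, where we show that the ratio has order exactly $(\log n)^{1/(k-1)}$. Our main tool is a strengthening of the Duke--Lefmann--R\"odl bound on the independence number which restricts only the degrees of vertices and of pairs.
\end{abstract}

\section{Introduction}
We study hypergraphs with a forbidden intersection size, drawing on the semi-random method and on the use of shadows in Tur\'an problems. We call a $k$-uniform hypergraph a \emph{$k$-graph}. For a hypergraph $H$, we write $v(H)$ for its number of vertices, $|H|$ for its number of edges, $\alpha(H)$ for the largest size of a vertex set containing no edge, and $\Delta_i(H)$ for the largest number of edges containing a common set of $i$ vertices. Logarithms are natural unless a base is shown.

\subsection{Omitting Systems}
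An $n$-vertex $k$-graph is an \emph{$(n,k,\ell)$-system} if any two of its edges share fewer than $\ell$ vertices. The least independence number of such a system is known up to a constant factor.

\begin{thm}[R\"odl and \v Si\v najov\'a \cite{RS}]\label{thm:RS}
For fixed $k>\ell\ge2$, the least independence number of an $(n,k,\ell)$-system is $\Theta\big(n^{\frac{k-\ell}{k-1}}(\log n)^{\frac1{k-1}}\big)$.
\end{thm}

Bohman, Liu and Mubayi \cite{BLM} asked what happens if only the single size $\ell$ is forbidden. An $n$-vertex $k$-graph is an \emph{$(n,k,\ell)$-omitting system} if no two of its edges share exactly $\ell$ vertices, and $g(n,k,\ell)$ denotes the least independence number of such a system.

Let $S_s^k(\ell)$ be the sunflower consisting of $s$ edges of size $k$ which contain a common $\ell$-set and are otherwise disjoint. Omitting systems are the $S_2^k(\ell)$-free $k$-graphs, and their size is governed by the following result (see also \cite{BBS}).

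\begin{thm}[Frankl and F\"uredi \cite{FF85,FF87}]\label{thm:FF}
For fixed $k>\ell\ge1$ and $s\ge2$, every $n$-vertex $S_s^k(\ell)$-free $k$-graph has $O(n^{\max\{\ell,k-\ell-1\}})$ edges.
\end{thm}

Spencer \cite{Spencer} showed that an $n$-vertex $k$-graph of average degree at most $D^{k-1}$, where $D\ge1$, has an independent set of size $\Omega(n/D)$. Together with the two theorems above, this gives
\begin{equation}\label{eq:basic}
\Omega\big(n^{\frac{k-\ell}{k-1}}\big)\le g(n,k,\ell)\le O\big(n^{\frac{k-\ell}{k-1}}(\log n)^{\frac1{k-1}}\big)\qquad\text{for } k\le 2\ell+1.
\end{equation}
The following conjecture says that the lower bound is never the truth.

\begin{conj}[{\cite[Conjecture 1.3]{BLM}}]\label{conj:BLM}
If $k>\ell\ge2$ are fixed and $k\le2\ell+1$, then $g(n,k,\ell)/n^{\frac{k-\ell}{k-1}}\to\infty$ as $n\to\infty$.
\end{conj}

For $\ell=k-1$ the two kinds of system coincide, so Theorem~\ref{thm:RS} applies. For $\ell=k-2$, the conjecture was proved in \cite{BLM} with a gain of $(\log\log n)^{1/(k-1)}$. We know of no other previously settled case. The smallest one left open in \cite{BLM} is $(k,\ell)=(5,2)$.

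\subsection{Codegree Conditions}
Logarithmic improvements to Spencer's bound go back to Ajtai, Koml\'os, Pintz, Spencer and Szemer\'edi \cite{AKPSS}, who treated hypergraphs without short cycles. Duke, Lefmann and R\"odl \cite{DLR} showed that it is enough to have few pairs of edges overlapping in two or more vertices. A convenient form of this principle follows from a coloring theorem of Cooper and Mubayi.

\begin{thm}[\cite{CM}]\label{thm:CM}
Let $k\ge3$ and $2\le L\le D^{k-2}$. If $H$ is an $n$-vertex $k$-graph with $\Delta_1(H)\le D^{k-1}$ and $\Delta_i(H)\le D^{k-i}/L$ for every $2\le i\le k-1$, then $\alpha(H)=\Omega_k\big(n(\log L)^{\frac1{k-1}}/D\big)$.
\end{thm}

Some hypothesis on codegrees is necessary \cite{CM2}. Recent work has given a short proof for locally sparse hypergraphs \cite{VW} and improved the constant for hypergraphs without short cycles \cite{DMV,YZ}. These results do not cover omitting systems, in which a set of more than $\ell$ vertices can lie in many edges.

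\subsection{Shadows}
A \emph{shadow} of a hypergraph is a set of vertices contained in an edge. In their work on random Tur\'an problems for expansions, Nie and Spiro \cite{NS} compare codegrees with a threshold. On one side of the threshold they solve their problem in a hypergraph of shadows, and on the other side they use a greedy procedure.

We also pass to shadows, but on the opposite side of the threshold. A shadow of large degree will replace all of the edges containing it, and a greedy procedure will handle the balanced hypergraph that remains. A one-step replacement of this kind, for sets of size $k-1$, also appears in \cite{BLM}.

\section{Main Results}
We first show that Conjecture~\ref{conj:BLM} holds in the strongest possible form for all $k<2\ell$, and also for $\ell=2$.

\begin{thm}\label{thm:true}
Let $k>\ell\ge2$ be fixed. If $k\le2\ell-1$, or if $\ell=2$ and $k\le5$, then
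\[g(n,k,\ell)=\Theta\big(n^{\frac{k-\ell}{k-1}}(\log n)^{\frac1{k-1}}\big).\]
\end{thm}

This includes the case $(5,2)$, and for $\ell=k-2$ it replaces the $\log\log n$ of \cite{BLM} by $\log n$. Our second result shows that the conjecture is false, and that the condition $k\le 2\ell-1$ cannot be relaxed to $k\le 2\ell$.

\begin{thm}\label{thm:false}
For every fixed odd $\ell\ge3$,
\[g(n,2\ell,\ell)=\Theta\big(n^{\frac{\ell}{2\ell-1}}\big).\]
\end{thm}

We prove both lower bounds for $S_s^k(\ell)$-free $k$-graphs with any fixed $s\ge2$. Hence the Ramsey number of $S_s^k(\ell)$ versus a $t$-vertex clique has order $(t^{k-1}/\log t)^{1/(k-\ell)}$ in the setting of Theorem~\ref{thm:true}, and order $t^{(2\ell-1)/\ell}$ in the setting of Theorem~\ref{thm:false}.

Both ends of \eqref{eq:basic} therefore occur. We do not know what happens for the remaining parameters.

\begin{quest}
What is the order of $g(n,2\ell,\ell)$ for even $\ell\ge4$, and of $g(n,2\ell+1,\ell)$ for $\ell\ge3$?
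\end{quest}

Our methods also address a second problem from \cite{BLM}. Let $f(n,k,\ell,\lambda)$ be the least independence number of an $n$-vertex $k$-graph $H$ with $\Delta_\ell(H)\le\lambda$. Following work in \cite{KMV,TL}, the lower bound below was proved in \cite{BLM} for $\lambda<n^{\frac{\ell-1}{k-2}-\delta}$, and larger $\lambda$ were left open.

\begin{thm}\label{thm:lambda}
For fixed $k>\ell\ge2$ and $\delta>0$, and all $k\log_2n\le\lambda\le n^{k-\ell-\delta}$,
\[f(n,k,\ell,\lambda)=\Theta\Big(\big(n^{k-\ell}\lambda^{-1}\log n\big)^{\frac1{k-1}}\Big).\]
\end{thm}

\subsection{General Tools for Independent Sets}
Behind Theorems~\ref{thm:true} and \ref{thm:lambda} is the fact that the hypotheses with $i\ge3$ can be deleted from Theorem~\ref{thm:CM}.

\begin{thm}\label{thm:pairs}
Let $k\ge3$ and $2\le L\le D^{k-2}$. If $H$ is an $n$-vertex $k$-graph with $\Delta_1(H)\le D^{k-1}$ and $\Delta_2(H)\le D^{k-2}/L$, then $\alpha(H)=\Omega_k\big(n(\log L)^{\frac1{k-1}}/D\big)$.
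\end{thm}

Passing to shadows destroys uniformity, so we prove a weighted version. A \emph{$[3,k]$-graph} is a hypergraph whose edges have between $3$ and $k$ vertices.

\begin{defn}
For a hypergraph $H$, a real $0<p\le1$ and a vertex set $S$, let
\[\deg_{H,p}(S)=\sum_{e\in H,\ e\supseteq S}p^{|e\sm S|}.\]
We say that $H$ is \emph{$(p,d,L)$-balanced} if $\deg_{H,p}(S)\le d$ whenever $|S|=1$ and $\deg_{H,p}(S)\le 1/L$ whenever $|S|=2$.
\end{defn}

\begin{thm}\label{thm:weighted}
For every $k\ge3$ there is $c>0$ such that the following holds for all sufficiently large $L$. If $H$ is a $(p,c\log L,L)$-balanced $[3,k]$-graph on $n$ vertices, then $\alpha(H)\ge pn/4$.
\end{thm}

\textbf{Organization}. Section~\ref{sec:tool} contains the proof of Theorem~\ref{thm:weighted}, which takes most of our effort. The counterexample is built in Section~\ref{sec:counter}, which can be read on its own. The remaining theorems are deduced in Section~\ref{sec:main}.

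\section{Independent Sets in Balanced Hypergraphs}\label{sec:tool}

\subsection{Proof Sketch}
Consider a $5$-graph with a triple $J$ and a set $P$ such that $J\cup\{u,v\}$ is an edge for all distinct $u,v\in P$. If a semi-random process ever selects all of $J$, then $P$ becomes a clique of forbidden pairs, and the fates of its vertices are strongly correlated. If $|P|\gg1/p$, then it is cheaper to forbid $J$ outright, and this is our shadow step. It does not help when $|P|$ is a little less than $1/p$.

For such edges we use a greedy process with $T=\Theta(\log L)$ stages, in which every vertex survives each stage with probability exactly $1/2$. To decide whether an edge $e$ kills a vertex, we evaluate the other vertices of $e$ with all edges that meet $e$ more than once switched off. Information then travels only along sequences of edges in which consecutive members share one vertex. When two such sequences meet, they close a cycle, some edge of which is attached at exactly two vertices. The bound on pair degrees makes this rare.

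One difficulty remains. A vertex can depend on $2^{\Theta(T^2)}$ others, which is too many compared with $L$. We therefore evaluate the vertices of $e$ in parallel, one stage at a time, and stop as soon as one of them dies. This brings the typical number down to $2^{O(T)}$.

Several ingredients have a history. The initial sampling follows \cite{DLR}, and equalizing coins are standard in the semi-random method \cite{MR}. Lazy evaluation of greedy algorithms was developed in \cite{NO,YYI}, and switching off edges is in the spirit of Weitz's recursion \cite{Weitz}.

\subsection{Shadows and Sampling}
We start with the shadow step. Part (d) will be needed only in Section~\ref{sec:main}.

\begin{lem}\label{lem:shadow}
For every $[3,k]$-graph $H$ and $0<p\le1$, there is a $[3,k]$-graph $H'$ on the same vertex set such that
\begin{itemize}
\item[(a)] every edge of $H$ contains an edge of $H'$, so that $\alpha(H)\ge\alpha(H')$;
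\item[(b)] $\deg_{H',p}(S)\le\deg_{H,p}(S)$ for all $S$;
\item[(c)] $\deg_{H',p}(S)\le1$ whenever $|S|\ge3$;
\item[(d)] if $|W|\le1/p$ and every edge of $H$ containing $S$ meets $W$, then every edge of $H'$ containing $S$ meets $W$.
\end{itemize}
\end{lem}
\begin{proof}
While (c) fails, take an inclusion-maximal set $J$ with $|J|\ge3$ and $\deg_p(J)>1$ in the current hypergraph. Replace all edges containing $J$ by the single edge $J$. At least two edges are removed each time, so the process ends, and (a) is clear.

If $S\sub J$, then the removed edges contributed $p^{|J\sm S|}\deg_p(J)$ to $\deg_p(S)$, while $J$ contributes $p^{|J\sm S|}$. If $S\not\sub J$, then $J$ contributes nothing. This proves (b).

Suppose that the property in (d) holds before a step, and that $S\sub J$ and $J\cap W=\emptyset$. By the maximality of $J$,
\[\deg_p(J)\le\sum_{w\in W}p\deg_p(J\cup\{w\})\le p|W|\le1,\]
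a contradiction. So the property is preserved.
\end{proof}

For the rest of this section, $\rho>0$ is sufficiently small in terms of $k$. We set
\[T=\left\lfloor\frac{\log_2(1/\rho)}{10k}\right\rfloor,\qquad \omega(e)=\frac{k2^k\rho^{|e|-1}}{T}.\]
Note that $2^{kT}\le\rho^{-1/10}$, and that $\omega(e)\ge\rho^k$ for every edge $e$ of a $[3,k]$-graph.

\begin{defn}
A \emph{trail} is a sequence of edges $e_1,\dots,e_m$ in which consecutive edges meet in exactly one vertex, called their \emph{junction}, and consecutive junctions are distinct. Its \emph{weight} is $\prod_a\omega(e_a)$. It is \emph{crooked} if $e_a\cap e_b\ne\emptyset$ for some $b\ge a+2$. Let $\Gamma(v)$ be the total weight of all crooked trails, each counted once for every index $a$ with $v\in e_a$.

A $[3,k]$-graph is \emph{$\rho$-sparse} if every vertex $v$ satisfies
\begin{itemize}
\item[(S1)] $\sum_{e\ni v}\omega(e)\le 1/(4k)$;
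\item[(S2)] $\sum_{e\ni u,v}\rho^{|e|-1}\le\rho^{1/4}$ for every $u\ne v$;
\item[(S3)] $\Gamma(v)\le\rho^{5k}$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:sample}
Let $c=1/(4000k^42^k)$, $L=\rho^{-10k}$ and $p\le\rho$. Let $H$ be a $(p,c\log L,L)$-balanced $[3,k]$-graph on $n$ vertices with $\deg_{H,p}(S)\le1$ whenever $|S|\ge3$. Then $H$ has a $\rho$-sparse induced subhypergraph with at least $pn/(2\rho)$ vertices.
\end{lem}
\begin{proof}
Let $d=c\log L$. Since $T\ge(\log L)/(100k^2)$, we have $k2^kd/T\le1/(40k)$. Form $U$ by keeping each vertex independently with probability $\sigma=p/\rho$. For every nonempty set $S$,
\begin{equation}\label{eq:extend}
\sum_{e\supseteq S}\sigma^{|e\sm S|}\omega(e)\le\frac{k2^k}{T}\deg_{H,p}(S)\le
\begin{cases}1/(40k)&|S|=1,\\ 1/L&|S|=2,\\ 1&|S|\ge3.\end{cases}
\end{equation}
By Markov's inequality, given $v\in U$, condition (S1) fails at $v$ in $H[U]$ with probability at most $1/10$.

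Let $Y_v$ be the sum of $\rho^{|e|+|e'|-2}$ over all ordered pairs of edges $e,e'\ni v$ of $H[U]$ with $|e\cap e'|\ge2$, allowing $e=e'$. The square of each sum in (S2) is at most $Y_v$. Grouping the pairs by $S=e\cap e'$ gives
\[\E[Y_v\mid v\in U]\le\sum_{e\ni v}p^{|e|-1}\sum_{S\sub e,\ |S|\ge2}\rho^{|S|-1}\deg_{H,p}(S)\le2^kd\rho.\]
So, given $v\in U$, condition (S2) fails at $v$ with probability at most $2^kd\rho^{1/2}\le1/10$. Let $G_1$ be obtained from $H[U]$ by deleting all vertices at which (S1) or (S2) fails.

Call a crooked trail \emph{minimal} if no shorter segment of it is crooked. Let $Z$ be the sum of length times weight over the minimal crooked trails in $H[U]$. Such a trail $e_1,\dots,e_m$ has $m\ge3$, and its only intersecting non-consecutive edges are $e_1$ and $e_m$. We choose its edges in the order $e_3,e_4,\dots,e_m,e_1,e_2$. Each of $e_4,\dots,e_m$ meets the union of the previously chosen edges in one vertex, $e_1$ meets it in a nonempty subset of $e_m$, and $e_2$ meets it in exactly its two junctions. Applying \eqref{eq:extend} at each step,
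\[\E[Z]\le\sum_{m\ge3}m\cdot\sigma n\cdot40^{-(m-3)}\cdot2^k\cdot\frac{k^2}{L}=O_k(\sigma n/L).\]

Every crooked trail in $G_1$ is obtained from a minimal one, of length $m$ say, by adding $a\ge0$ edges at one end and $b\ge0$ at the other. By (S1), the possible extensions of a trail by one edge at a given end have total weight at most $1/4$. Since $\sum_{a,b\ge0}(m+a+b)4^{-a-b}\le4m$, in $G_1$ we have $\sum_v\Gamma(v)\le4kZ$. Hence the expected number of vertices of $G_1$ violating (S3) is $O_k(\sigma n\rho^{5k})\le\sigma n/10$.

Delete these vertices as well. The sums in (S1)--(S3) cannot increase when vertices are deleted, so the result is $\rho$-sparse. Its expected number of vertices is at least $7\sigma n/10$.
\end{proof}

\subsection{Greedy Selection: Proof of Theorem~\ref{thm:weighted}}
The heart of the argument is the next lemma.

\begin{lem}\label{lem:greedy}
Every $\rho$-sparse $[3,k]$-graph $G$ has $\alpha(G)\ge\rho\,v(G)/2$.
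\end{lem}

We first describe the process. At each vertex $v$ we place a \emph{label} $t(v)\in\{1,\dots,T,\infty\}$, with
\[\Pr[t(v)=t]=\pi_t:=\rho2^{t-1}/T\qquad(1\le t\le T),\]
and \emph{coins} $\xi_{v,1},\dots,\xi_{v,T}$, whose biases will be chosen later. All of these variables are independent. A label is finite with probability at most $\rho2^T<1$. Fix orderings of the vertices and edges, to be used whenever an order is needed below.

For a vertex $v$, a vertex set $X$ and $0\le j\le T$, we define a procedure $R_j(v,X)$ which reads variables one at a time and then succeeds or fails. The procedure $R_0(v,X)$ reads nothing and succeeds. For $j\ge1$, the procedure $R_j(v,X)$ runs $R_{j-1}(v,X)$ and fails if that fails. Otherwise it carries out \emph{stage $j$}. It inspects in turn each edge $e\ni v$ with $e\cap X\sub\{v\}$. If it has not failed by the end of these inspections, then it reads $\xi_{v,j}$ and succeeds exactly when this coin shows heads.

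The \emph{inspection} of $e$ at stage $j$ has one \emph{thread} for each vertex of $e$, and goes as follows.
\begin{enumerate}
\item The thread of $v$ runs $R_{j-1}(v,X\cup e)$.
\item For each $y\in e\sm\{v\}$, the thread of $y$ reads $t(y)$. If the largest of these labels is not $j$, then the inspection ends harmlessly.
\item For $i=1,\dots,j-1$ in turn, the thread of each $y\in e\sm\{v\}$ with $t(y)>i$ carries out stage $i$ of $R_{t(y)-1}(y,e)$. As soon as one of these procedures fails, the inspection ends harmlessly.
\item If step 3 is completed, then $e$ \emph{fires} and $R_j(v,X)$ fails.
\end{enumerate}
One rule overrides these steps. A thread \emph{owns} its own vertex, together with every vertex at which it has read a variable. If a thread is about to read a variable at a vertex owned by another thread of the same inspection, then the inspection \emph{clashes}: the variable is left unread and $R_j(v,X)$ fails. A clash in an inspection nested inside a thread counts only as a failure of the procedure run by that thread.

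The following facts are immediate by induction on $j$. The only variables at $v$ that $R_j(v,X)$ can read are $\xi_{v,1},\dots,\xi_{v,j}$, so its behavior is independent of $t(v)$. Apart from the final coin $\xi_{v,j}$, it reads only labels and coins of index less than $j$. At any vertex other than $v$, the first variable it reads is the label.

\begin{claim}\label{cl:mono}
If $R_j(v,X)$ succeeds and $X\sub X'$, then $R_j(v,X')$ succeeds and reads only variables that are read by $R_j(v,X)$.
\end{claim}
\begin{proof}
We use induction on $j$, which takes care of the stages before $j$. Any edge $e$ inspected at stage $j$ of $R_j(v,X')$ is also inspected, harmlessly, at stage $j$ of $R_j(v,X)$. By induction $R_{j-1}(v,X\cup e)$ succeeds, and so $R_{j-1}(v,X'\cup e)$ reads a subset of its variables. The other threads are the same in the two inspections. Thus no new clash arises, and the inspection again ends harmlessly. Both procedures then read the same coin.
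\end{proof}

In particular, the procedure in step 1 of an inspection is always a successful one, and it reads no variable that was not read at an earlier stage.

We will repeatedly use an elementary case of the disjoint occurrence inequality \cite{BK}. Let $P_1,\dots,P_r$ be procedures reading independent variables. For each $a$, let $\mathcal N_a$ be a set of partial runs of $P_a$ such that every run of $P_a$ begins with at most one member of $\mathcal N_a$. Then
\begin{equation}\label{eq:BK}
\Pr\left[\begin{array}{c}\text{each $P_a$ follows a member of $\mathcal N_a$, and these}\\ \text{members read pairwise disjoint sets of variables}\end{array}\right]\le\prod_{a=1}^r\Pr[P_a\text{ follows a member of }\mathcal N_a].
\end{equation}
Indeed, partial runs on disjoint sets of variables occur independently, and we sum over all such tuples. The clash rule guarantees that the threads of an inspection read disjoint sets of variables.

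Our goal is to choose the biases so that the following holds for every $0\le j\le T$.
\begin{itemize}
\item[$(*_j)$] For every vertex $v$, the procedure $R_j(v,\emptyset)$ succeeds with probability exactly $2^{-j}$, and for every $X$ with $|X|\le2k$, the procedure $R_j(v,X)$ succeeds with probability at most $2^{1-j}$.
\end{itemize}
Clearly $(*_0)$ holds. In the next two claims we fix $1\le j\le T$ and assume that the coins of index less than $j$ have been given biases for which $(*_0),\dots,(*_{j-1})$ hold.

Let $\Sigma(v,X,z)$ be the sum of $\omega(e_1)\cdots\omega(e_{m-1})$ over all sequences $v=y_0,e_1,y_1,\dots,e_m,y_m=z$ with $m\ge1$ in which $y_{a-1}$ and $y_a$ are distinct vertices of the edge $e_a$, $e_1\cap X\sub\{v\}$, and $e_a\cap e_{a+1}=\{y_a\}$ for $a<m$. Then
\begin{equation}\label{eq:Sigma}
\Sigma(v,X,z)=\sum_{e\ni v,\ e\cap X\sub\{v\}}\ \sum_{y\in e\sm\{v\}}\big(\mathbf 1_{y=z}+\omega(e)\,\Sigma(y,e,z)\big).
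\end{equation}

\begin{claim}\label{cl:read}
If $h\le j$, $|X|\le k$ and $z\ne v$, then $R_h(v,X)$ reads $t(z)$ with probability at most $2^{kT}\Sigma(v,X,z)$.
\end{claim}
\begin{proof}
Let $q_h(v,X,z)$ be the probability that $R_h(v,X)$ reads $t(z)$ for the first time at stage $h$. It suffices to show by induction on $h$ that $q_h(v,X,z)\le2^{(k-1)h}\Sigma(v,X,z)$, and then to sum over the stages.

This first reading is made during the inspection of some edge $e$, by the thread of some $y\in e\sm\{v\}$. If $y=z$, we bound its probability by $1$. Otherwise it is made while that thread carries out some stage $i<h$. Fix $e,y,i$ and the labels on $e\sm\{v\}$. These labels have maximum $h$, so there are at most $kT^{|e|-2}$ choices for them. At the moment of the reading, the following have happened on pairwise disjoint sets of variables.
\begin{itemize}
\item The procedure $R_{h-1}(v,X\cup e)$ has succeeded. This has probability at most $2^{2-h}$.
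\item The thread of each $y'\in e\sm\{v,y\}$ has read its prescribed label $t'\le h$ and passed the first $\min\{i,t'\}-1$ stages. This has probability at most $\pi_{t'}2^{2-\min\{i,t'\}}\le(2\rho/T)2^{h-i}$.
\item The thread of $y$ has read its prescribed label and is about to read $t(z)$ for the first time, at stage $i$. This has probability at most $(\rho/T)2^{h-1}q_i(y,e,z)$.
\end{itemize}
By \eqref{eq:BK}, the total contribution of $e,y,i$ is at most
\[kT^{|e|-2}\cdot2^{2-h}\cdot\Big(\frac{2\rho}{T}2^{h-i}\Big)^{|e|-2}\cdot\frac\rho T2^{h-1}q_i(y,e,z)\le\omega(e)\,2^{(k-2)(h-i)}q_i(y,e,z).\]
Since $\sum_{i<h}2^{(k-2)(h-i)}2^{(k-1)i}\le2^{(k-1)h}$, the induction hypothesis and \eqref{eq:Sigma} give the required bound.
\end{proof}

\begin{claim}\label{cl:clash}
The probability that $R_j(v,\emptyset)$ fails through a clash in one of its own inspections is at most $2^{-T-1}$.
\end{claim}
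\begin{proof}
Fix one of the at most $T$ stages and an edge $e\ni v$. In a clash, the thread of some $y\in e$ is about to read its first variable at a vertex $z$ which is owned by the thread of some $y'\in e\sm\{y\}$. By Claim~\ref{cl:read}, the thread of $y$, run by itself, comes to own $z$ with probability at most $2^{kT}(\mathbf 1_{y=z}+\Sigma(y,e,z))$, and similarly for $y'$. So by \eqref{eq:BK} the probability in question is at most
\begin{equation}\label{eq:clash}
T2^{2kT}\sum_{e\ni v}\ \sum_{y\ne y'\in e}\ \sum_z\big(\mathbf 1_{y=z}+\Sigma(y,e,z)\big)\big(\mathbf 1_{y'=z}+\Sigma(y',e,z)\big).
\end{equation}
Expanding the product, each term gives a trail $e'_{m'},\dots,e'_1,e,e_1,\dots,e_m$ whose first and last edges both contain $z$. Here $m=0$ corresponds to $\mathbf 1_{y=z}$, and $m'=0$ to $\mathbf 1_{y'=z}$.

This trail is crooked. That is clear if $m,m'\ge1$. If $m'=0$, then $z=y'\ne y$, so $m\ge1$. Moreover $m\ne1$, because $e\cap e_1=\{y\}$. The case $m=0$ is symmetric.

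The term is determined by the trail, the position of $e$ in it, and $z$, and there are at most $k$ choices for $z$. Its value is the weight of the trail with at most three factors omitted, each of which is at least $\rho^k$. Hence by (S3), the quantity \eqref{eq:clash} is at most
\[T2^{2kT}k\rho^{-3k}\,\Gamma(v)\le kT\rho^{2k-1/5}\le2^{-T-1}.\qedhere\]
\end{proof}

We can now choose the biases and find the independent set.

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
We establish $(*_j)$ by induction on $j$. Suppose that $e$ fires at stage $j$ of $R_j(v,\emptyset)$. Then $R_{j-1}(v,e)$ succeeds, the labels on $e\sm\{v\}$ have maximum $j$, and $R_{t(y)-1}(y,e)$ succeeds for each $y\in e\sm\{v\}$, all on disjoint sets of variables. Since $\pi_t2^{2-t}=2\rho/T$, inequality \eqref{eq:BK} bounds the probability of this by
\[2^{2-j}\cdot kT^{|e|-2}\cdot(2\rho/T)^{|e|-1}\le2^{1-j}\omega(e).\]
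By $(*_{j-1})$, (S1) and Claim~\ref{cl:clash}, the procedure $R_j(v,\emptyset)$ reaches the coin $\xi_{v,j}$ with probability at least
\[2^{1-j}-2^{1-j}/4-2^{-T-1}\ge2^{-j}.\]
This event does not depend on any coin of index $j$. So we can choose the bias of each $\xi_{v,j}$ to make the probability of success exactly $2^{-j}$.

Now let $|X|\le2k$, and suppose that $R_j(v,X)$ succeeds while $R_j(v,\emptyset)$ fails. The coins $\xi_{v,1},\dots,\xi_{v,j}$ all show heads, so the failure comes from a clash or from the firing of an edge $e$. In the latter case $e$ meets $X\sm\{v\}$. Otherwise $R_j(v,X)$ would inspect $e$ at the same stage, with the same threads for $e\sm\{v\}$, and this inspection could not end harmlessly. Also, all labels on $e\sm\{v\}$ are finite. By (S2), the probability that such an edge exists is at most
\[\sum_{u\in X\sm\{v\}}\ \sum_{e\ni u,v}(\rho2^T)^{|e|-1}\le2k2^{kT}\rho^{1/4}\le2k\rho^{3/20}\le2^{-T-1}.\]
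With Claim~\ref{cl:clash}, we find that $R_j(v,X)$ succeeds with probability at most $2^{-j}+2^{-T}\le2^{1-j}$. This proves $(*_j)$.

Let $I$ be the set of vertices $v$ for which $t(v)$ is finite and $R_{t(v)}(v,\emptyset)$ succeeds. The procedures $R_j(v,\emptyset)$ do not read $t(v)$, so
\[\Pr[v\in I]=\sum_{t=1}^T\pi_t2^{-t}=\rho/2.\]
It remains to check that $I$ is independent. Suppose that an edge $e$ lies in $I$. Let $v\in e$ have the largest label, and let $j\le t(v)$ be the largest label on $e\sm\{v\}$. By Claim~\ref{cl:mono}, $R_{t(y)-1}(y,e)$ succeeds for every $y\in e\sm\{v\}$. So the inspection of $e$ at stage $j$ of $R_{t(v)}(v,\emptyset)$ ends in a clash or a firing, contradicting $v\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Take $c$ as in Lemma~\ref{lem:sample} and let $\rho=L^{-1/(10k)}$. We may assume that $H$ has an edge $e$. Then $p^k\le p^{|e|-2}\le1/L$, so $p\le\rho$. By Lemma~\ref{lem:shadow}, we may also assume that $\deg_{H,p}(S)\le1$ whenever $|S|\ge3$. Lemma~\ref{lem:sample} gives a $\rho$-sparse induced subhypergraph with at least $pn/(2\rho)$ vertices, and Lemma~\ref{lem:greedy} finds an independent set of size at least $pn/4$ in it.
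\end{proof}

\section{Omitting Systems with No Logarithmic Gain}\label{sec:counter}
Our counterexample has to have pairs of large degree. We split the vertex set into cliques and color the pairs inside them, and most of our edges will be unions of $\ell$ pairs of the same color. A large set contains several vertices from many cliques, so by the pigeonhole principle it repeats a color many times. The following lemma makes the repetitions occur in different places. A set \emph{spans} a color if it contains a pair of that color.

\begin{lem}\label{lem:color}
For every $\ep>0$ there is $C$ such that the following holds for all sufficiently large $m$ and all $1\le N\le m$. The disjoint union of $N$ copies of $K_m$ has a proper edge coloring with $m$ colors in which every vertex set $S$ with $|S|\le m^{1-\ep}$ spans at least $|S|/C-N$ colors.
\end{lem}
\begin{proof}
We first show that a properly colored clique on $r\ge16$ vertices has a set of at most $2\sqrt r$ vertices spanning at least $r/4$ colors. Build this set one vertex at a time. Suppose that it has $i\le r/2$ vertices and spans fewer than $r/4$ colors. Each of its vertices sends fewer than $r/4\le(r-i)/2$ edges of these colors to the other $r-i$ vertices, so some outside vertex adds at least $i/2$ new colors. Thus the first $i$ vertices chosen span at least $i(i-1)/4$ colors, and we finish with at most $\lceil\sqrt r\rceil+1\le2\sqrt r\le r/2$ vertices.

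Choose an integer $a\ge16$ with $7/\sqrt a\le\ep/16$, and let $C=2a$. Identify each clique with $\mathbb Z_m$. Give the pair $uv$ of the $i$th clique the color $\psi_i(u+v)$, where $\psi_1,\dots,\psi_N$ are independent uniformly random permutations of $\mathbb Z_m$. This coloring is proper.

Suppose that a set $S$ of size $s\le m^{1-\ep}$ violates the conclusion. Then $s>CN$, and the set $K$ of colors spanned by $S$ has $|K|<s/C$. At least $s/2$ vertices of $S$ lie in cliques containing at least $a$ vertices of $S$. Apply the first paragraph to the part of $S$ in each such clique. We obtain a set $S'$ with $|S'|\le2s/\sqrt a$ which realizes at least $s/8$ distinct pairs $(i,u+v)$, and $\psi_i(u+v)\in K$ for all of them.

For a given $s$, there are at most $m^{6s/\sqrt a}$ choices for $S'$ and at most $m^{s/a}$ choices for $K$. For each choice, the event just described has probability at most $(|K|/m)^{s/8}\le m^{-\ep s/8}$. Hence a violating set exists with probability at most $\sum_{s\ge1}m^{-\ep s/16}<1$.
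\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
The lower bound follows from Theorem~\ref{thm:FF} and Spencer's bound, and it holds for every $S_s^{2\ell}(\ell)$-free hypergraph. For the upper bound, note that $g(n,k,\ell)$ is non-decreasing in $n$, since we may pass to induced subhypergraphs. By Bertrand's postulate, it suffices to find for each large prime $q$ a $(q^{2\ell-1},2\ell,\ell)$-omitting system with independence number $O(q^\ell)$.

Let $m=q^{\ell-1}$, $N=q^{\ell-2}$ and $\ep=1/(2\ell^2)$. The vertex set is the disjoint union of $q^2$ \emph{fibers} $V_{a,b}$, indexed by $(a,b)\in\mathbb F_q^2$, each of size $mN=q^{2\ell-3}$. Exactly $m$ polynomials $\phi$ over $\mathbb F_q$ of degree less than $\ell$ satisfy $\phi(a)=b$. Split $V_{a,b}$ into $N$ cliques of size $m$, and color the pairs in these cliques as in Lemma~\ref{lem:color}, using these polynomials as the colors. We take two kinds of edges.
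\begin{itemize}
\item \emph{Outer edges.} For every polynomial $\phi$ of degree less than $\ell$, take all unions of $\ell$ pairs of color $\phi$ that lie in $\ell$ different fibers.
\item \emph{Inner edges.} On each fiber, place a $(q^{2\ell-3},2\ell,\ell)$-system given by Theorem~\ref{thm:RS}. Its independence number is
\[O\big(q^{\frac{(2\ell-3)\ell}{2\ell-1}}\log q\big)=O\big(q^{\ell-1-\frac1{2\ell-1}}\log q\big),\]
which is at most $m^{1-\ep}$ for large $q$.
\end{itemize}

We check that no two edges share exactly $\ell$ vertices. Two inner edges share fewer than $\ell$ vertices, and an inner and an outer edge share at most $2<\ell$. Two pairs of the same color are equal or disjoint, so two outer edges of the same color share an even number of vertices, whereas $\ell$ is odd. Finally, consider outer edges of colors $\phi\ne\phi'$. These polynomials agree at no more than $\ell-1$ points, so at most $\ell-1$ fibers meet both edges. In each such fiber the two pairs have different colors, and so share at most one vertex. Hence the edges share fewer than $\ell$ vertices.

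Now let $I$ be an independent set. The inner edges force $|I\cap V_{a,b}|\le m^{1-\ep}$, so $I\cap V_{a,b}$ spans at least $|I\cap V_{a,b}|/C-N$ colors. The outer edges force each of the $q^\ell$ colors to be spanned in at most $\ell-1$ fibers. Summing over the fibers gives
\[|I|/C-q^2N\le(\ell-1)q^\ell,\]
and therefore $|I|\le C\ell q^\ell$.
\end{proof}

\section{Proofs of Main Results}\label{sec:main}
We now apply Theorem~\ref{thm:weighted}. Throughout, $c$ is the constant from that theorem.

\subsection{Proofs of Theorems~\ref{thm:pairs} and \ref{thm:lambda}}
\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
If $L$ is bounded in terms of $k$, then Spencer's bound suffices, so assume that $L$ is large. Let $p=(c\log\sqrt L)^{1/(k-1)}/D$, which is at most $1$ because $D\ge L^{1/(k-2)}$. Every vertex has $\deg_{H,p}$ at most $c\log\sqrt L$. Every pair has $\deg_{H,p}$ at most $(c\log\sqrt L)^{(k-2)/(k-1)}/L\le1/\sqrt L$. Now apply Theorem~\ref{thm:weighted} with $\sqrt L$ in place of $L$.
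\end{proof}

We record the case that we need.

\begin{lem}\label{lem:apply}
Fix $k>\ell\ge2$ and $\delta>0$, and let $1\le\lambda\le n^{k-\ell-\delta}$. If an $n$-vertex $k$-graph $H$ has $\Delta_1(H)\le\lambda n^{\ell-1}$ and $\Delta_2(H)\le\lambda n^{\ell-2}$, then $\alpha(H)=\Omega\big((n^{k-\ell}\lambda^{-1}\log n)^{\frac1{k-1}}\big)$.
\end{lem}
\begin{proof}
Let $D=(\lambda n^{\ell-1})^{1/(k-1)}$ and $L=n/D$. Then $\Delta_2(H)\le D^{k-2}/L$ and $n^{\delta/(k-1)}\le L\le D^{k-2}$, so Theorem~\ref{thm:pairs} applies for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lambda}]
If $\Delta_\ell(H)\le\lambda$, then the hypotheses of Lemma~\ref{lem:apply} hold, and this gives the lower bound.

For the upper bound we use a standard random construction. Include each $k$-set independently with probability $\beta=\lambda/(6n^{k-\ell})$. A given $\ell$-set lies in more than $\lambda$ edges with probability at most $2^{-\lambda}\le n^{-k}$. The expected number of independent sets of size $t$ is at most $n^t\exp(-\beta\binom tk)$. This tends to $0$ for $t=\lceil C(\beta^{-1}\log n)^{1/(k-1)}\rceil$ with $C$ a large constant. So some outcome has $\Delta_\ell\le\lambda$ and independence number less than $t$.
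\end{proof}

\subsection{Proof of Theorem~\ref{thm:true}}
The upper bound is Theorem~\ref{thm:RS}. For the lower bound, fix $s\ge2$ and let $H$ be an $S_s^k(\ell)$-free $k$-graph on $n$ vertices, with $n$ large.

\medskip\noindent\textbf{Case 1: $\ell\ge3$ and $k\le2\ell-1$.} The link of a vertex is $S_s^{k-1}(\ell-1)$-free, and the link of a pair is $S_s^{k-2}(\ell-2)$-free. Since $k-\ell-1\le\ell-2$, Theorem~\ref{thm:FF} gives $\Delta_1(H)=O(n^{\ell-1})$ and $\Delta_2(H)=O(n^{\ell-2})$. The result follows from Lemma~\ref{lem:apply} with $\lambda$ a large constant.

\medskip\noindent\textbf{Case 2: $\ell=2$ and $k\le5$.} Here pairs may have large degree, but passing to shadows repairs this. By Theorem~\ref{thm:FF} we have $|H|=O(n^2)$. After deleting at most half of the vertices, we may assume that $\Delta_1(H)\le Cn$ for a constant $C$. Let
\[L=n^{1/k},\qquad p=\Big(\frac{c\log L}{Cn}\Big)^{\frac1{k-1}},\]
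so that $skp\le1/L$. Let $H'$ be given by Lemma~\ref{lem:shadow}. By part (b) of that lemma, $\deg_{H',p}(\{v\})\le c\log L$ for every vertex $v$.

Let $S$ be a pair of vertices. Its link in $H$ has no $s$ pairwise disjoint edges. The union $W$ of a maximal matching in this link is therefore a set of at most $sk$ vertices, disjoint from $S$, which meets every edge of $H$ containing $S$. By parts (d) and (c) of Lemma~\ref{lem:shadow},
\[\deg_{H',p}(S)\le\sum_{w\in W}p\deg_{H',p}(S\cup\{w\})\le skp\le1/L.\]
Thus $H'$ is $(p,c\log L,L)$-balanced, and Theorem~\ref{thm:weighted} gives
\[\alpha(H)\ge\alpha(H')\ge pn/8=\Omega\big(n^{\frac{k-2}{k-1}}(\log n)^{\frac1{k-1}}\big).\]
This completes the proof.\qed

\end{document}
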